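\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathds{1}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Var}{\operatorname{Var}}
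\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\MP}{Mar\v cenko--Pastur }

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\begin{frontmatter}

\title{Ties, Symmetry and Spectra: A Short Proof of the Limit Laws for Rank Correlation Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\"ornemann, Fleermann and Heiny determined the limiting spectral distributions of Spearman's $\rho$ and of a rescaled Kendall's $\tau$ for data with ties, when the ratio of dimension to sample size tends to some $\gamma\in[0,\infty)$. We give a short, self-contained proof of both theorems. It rests on one elementary second moment bound for permutation invariant matrices whose row sums, column sums and trace vanish. Applied once, the bound controls the error in a resolvent identity for Spearman's matrix, for all $\gamma$ simultaneously. Applied again, it controls the remainder in an exact identity between Kendall's and Spearman's matrices. The convergence is almost sure in all cases and holds under a weaker non-degeneracy assumption. We also prove the accompanying theorem on matrices with rows on the unit sphere, after adding a symmetry hypothesis without which it is false.
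\end{abstract}

\end{frontmatter}

\section{Introduction}

Rank correlations measure dependence without any moment assumption, and they remain meaningful for ordinal observations. When $p$ variables are observed $n$ times, the pairwise values of Spearman's $\rho$ or Kendall's $\tau$ form a $p\times p$ matrix. Its eigenvalue distribution under independence is the natural benchmark for detecting dependence in high dimensions.

For continuous data and $p/n\to\gamma>0$, the limit of this distribution was found by Bai and Zhou \cite{BZ} for Spearman's $\rho$, and by Bandeira, Lodhia and Rigollet \cite{BLR} for Kendall's $\tau$. D\"ornemann, Fleermann and Heiny \cite{DFH} extended both results to tied data and found the rescaling of Kendall's matrix that makes its limit distribution-free. They also covered the regime $p/n\to0$, in which the semicircle law appears, as it does for sample covariance matrices \cite{BY}. For $p/n\to0$, Shevade and Bhattacharjee \cite{SB} have since proved almost sure convergence for the unnormalized Kendall matrix, allowing non-identically distributed observations. They also indicate how their moment method recovers the corresponding case of \cite{DFH}. Related \MP theorems are available for sample correlation matrices \cite{DY} and for exchangeable vectors that are invariant under sign changes \cite{CM}.

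The proofs for Kendall's $\tau$ in \cite{BLR,DFH,SB} all start from the Hoeffding decomposition, whose leading term involves the population distribution functions. With ties, one must then compare the empirical rescaling with a population version. In \cite{DFH} this takes the Dvoretzky--Kiefer--Wolfowitz inequality, uniform lower bounds for two scaling matrices and an operator norm estimate, in addition to bounds for three remainder matrices. We work with the ranks throughout, and none of these steps is needed. The contributions of this note are as follows.

\begin{enumerate}
\item One inequality (Lemma~\ref{lem:key}) replaces the mixed moment calculations for both matrices. It is proved by summing entries over orbits of a permutation group, without evaluating any moment.
\item One resolvent identity gives the semicircle law and the \MP law together.
\item Kendall's matrix is reduced to Spearman's by the exact identity \eqref{eq:identity}, which has a single remainder term. The rescaling of \cite{DFH} and the factor $2/3$ both come out of this identity.
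\item The argument gives somewhat more than \cite[Theorems 2.3 and 2.5]{DFH}. The convergence for Kendall's $\tau$ is almost sure, and the probability of a tie may tend to one. We also correct the statement of the unit sphere theorem \cite[Theorem 2.8]{DFH}.
\end{enumerate}

Several of the ideas are classical. Deriving the \MP law from concentration of quadratic forms is the method of \cite{BZ}, of which Yaskov \cite{Yas} gave a short version. Second moments of doubly indexed permutation statistics, the subject of Lemma~\ref{lem:key}, were computed by Daniels \cite{Dan} and Mantel \cite{Man}; for quadratic forms in untied ranks see also \cite{BZ,CW}. Daniels also wrote $\rho$ and $\tau$ as inner products of antisymmetric matrices. Our splitting of the sign matrix is the decomposition of pairwise comparisons into a gradient and a cyclic part, as in Jiang, Lim, Yao and Ye \cite{JLYY}. Without ties it amounts to the projection of $\tau$ onto linear rank statistics \cite{HS}. Discarding the remainder by means of its Frobenius norm follows \cite{BLR,DFH}.

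Section~\ref{sec:results} fixes the notation and states the results. Section~\ref{sec:proofs} contains the second moment bound and the proofs for Spearman's $\rho$ and for rows on the unit sphere. Kendall's $\tau$ is treated in Section~\ref{sec:kendall}.

\section{Eigenvalue distributions of the dependency measures}\label{sec:results}

\subsection{Preliminaries}

All limits are taken as $p\to\infty$, where $n=n_p\ge2$ and $p/n\to\gamma\in[0,\infty)$. The data form a real $p\times n$ matrix $\bX=(X_{is})$ with independent entries. Entries in the same row have a common law, which may depend on the row and on $p$. We write $\bI$ for an identity matrix, $\ones$ for the column vector of $n$ ones, and $\bA'$ for the transpose of $\bA$.
\medskip

\textbf{Spectral distributions.}
The empirical spectral distribution of a real symmetric $p\times p$ matrix puts mass $1/p$ at each eigenvalue. A sequence of such random matrices has \emph{limiting spectral distribution} (LSD) $\mu$ if these measures converge weakly to $\mu$ almost surely.
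\medskip

\textbf{The limit laws.}
The semicircle law has density $(2\pi)^{-1}\sqrt{4-x^2}$ on $[-2,2]$. For $\gamma>0$, the \MP law $F_\gamma$ has density $(2\pi\gamma x)^{-1}\sqrt{(x_+-x)(x-x_-)}$ on $[x_-,x_+]$, where $x_\pm=(1\pm\sqrt\gamma)^2$, and mass $\max(0,1-1/\gamma)$ at zero. We let $\zeta$ and $\eta$ be random variables with the semicircle law and the law $F_\gamma$, respectively.

\subsection{Spearman's $\rho$ and Kendall's $\tau$}

Let $Q_{is}$ be the rank of $X_{is}$ within row $i$, where tied observations receive the average of the ranks they occupy. Set
\[
M_{is}:=Q_{is}-\frac{n+1}{2},\qquad
D_i:=\frac{12}{n^3}\sum_{s=1}^nM_{is}^2,\qquad
Z_{is}:=\frac{M_{is}}{\big(\sum_{t=1}^nM_{it}^2\big)^{1/2}} .
\]
Spearman's matrix is $\SR:=\bZ\bZ'$, where $\bZ=(Z_{is})$. Kendall's coefficients are
\[
\tau_{ij}:=\frac1{n(n-1)}\sum_{s,t=1}^n\sign(X_{is}-X_{it})\sign(X_{js}-X_{jt}),
\]
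with $\sign(0)=0$. The rescaled Kendall matrix $\bT$ of \cite{DFH} has entries
\[
T_{ii}:=0,\qquad T_{ij}:=\frac{\tau_{ij}}{\sqrt{D_iD_j}},\quad i\ne j .
\]
A constant row of $\bX$ produces quotients $0/0$, which we read as $0$.

\begin{assumption}\label{ass}
The probabilities $\theta_i:=\P(X_{i1}\ne X_{i2})$ are positive for large $p$, and
\[
\frac1{p^2}\sum_{i=1}^p\frac1{\theta_i}\to0 .
\]
\end{assumption}

\begin{theorem}[Spearman's $\rho$]\label{thm:spearman}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item[(1)] If $\gamma=0$, the LSD of $\sqrt{n/p}\,(\SR-\bI)$ is the semicircle law.
\item[(2)] If $\gamma>0$, the LSD of $\SR$ is $F_\gamma$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Kendall's $\tau$]\label{thm:kendall}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item[(1)] If $\gamma=0$, the LSD of $\sqrt{n/p}\,\bT$ is the law of $\frac23\zeta$.
\item[(2)] If $\gamma>0$, the LSD of $\bT$ is the law of $\frac23(\eta-1)$.
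\end{enumerate}
\end{theorem}

The proofs are given in Sections~\ref{sec:spearman} and~\ref{sec:kendall}.

\begin{remark}
These statements contain Theorems 2.3 and 2.5 of \cite{DFH}. The hypothesis there says that $\max_i\sup_x\P(X_{i1}=x)\le1-c$ for some $c>0$ and all large $p$. It gives $\theta_i=1-\sum_x\P(X_{i1}=x)^2\ge c$, so Assumption~\ref{ass} holds. It also bounds the probability that some row is constant by $p(1-c)^{n-1}$. This is summable in $p$, so our convention for $0/0$ is then immaterial. Assumption~\ref{ass} is strictly weaker: it admits Bernoulli entries with success probability $q_p\le1/2$ whenever $pq_p\to\infty$. For $\bT$, convergence in probability is proved in \cite{DFH}, and the almost sure version is mentioned there without proof.
\end{remark}

\subsection{Rows of unit length}

The same argument applies to a general class of Gram matrices. We say that a random vector $(Y_1,\dots,Y_n)$ has \emph{exchangeable fourth moments} if
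\[
\E[Y_sY_tY_uY_w]=\E[Y_{\pi(s)}Y_{\pi(t)}Y_{\pi(u)}Y_{\pi(w)}]
\]
for all permutations $\pi$ and all indices $s,t,u,w$, distinct or not.

\begin{theorem}[Unit sphere]\label{thm:sphere}
Let the $p\times n$ matrix $\bY$ have independent rows, each of Euclidean norm one and with exchangeable fourth moments. Suppose that
\begin{equation}\label{eq:sphere}
\frac{n^2}{p^2}\sum_{k=1}^p\E[Y_{k1}^4]\to0
\qquad\text{and}\qquad
\frac{n^{3/2}}{p^{3/2}}\sum_{k=1}^p\big|\E[Y_{k1}Y_{k2}]\big|\to0 .
\end{equation}
\begin{enumerate}
\item[(1)] If $\gamma=0$, the LSD of $\sqrt{n/p}\,(\bY\bY'-\bI)$ is the semicircle law.
\item[(2)] If $\gamma>0$, the LSD of $\bY\bY'$ is $F_\gamma$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 2.8]{DFH}, the second condition in \eqref{eq:sphere} is more restrictive, with $n^2$ in place of $n^{3/2}$. On the other hand, permutation invariance is required there only of $\E[Y_{ks}^2]$, $\E[Y_{ks}^4]$, $\E[Y_{ks}Y_{kt}]$ and $\E[Y_{ks}^2Y_{kt}^2]$. The next example shows that this does not suffice.

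\begin{example}
Let $n$ be a power of two, and take an orthogonal $n\times n$ matrix with entries $\pm n^{-1/2}$ (a normalized Hadamard matrix). Draw the rows of $\bY$ independently and uniformly from its rows. Then $Y_{ks}^2=1/n$ and $\E[Y_{ks}Y_{kt}]=0$ for $s\neq t$, so all hypotheses of \cite[Theorem 2.8]{DFH} hold. After reordering, however, $\bY\bY'$ is block diagonal with blocks of ones, and so its eigenvalues are integers. This rules out conclusion (1) for $n=2^p$, and conclusion (2) along $p=n=2^l$.

The step that fails is the bound for the term $A_{1k1}$ in the proof of \cite[Lemma 3.2]{DFH}, which requires control of moments such as $\E[Y_{k1}Y_{k2}Y_{k3}Y_{k4}]$. All applications in \cite{DFH} have exchangeable rows, and Theorem~\ref{thm:sphere} covers them.
\end{example}

In particular, we recover \cite[Theorem 2.9]{DFH}. Let $\bY$ arise from $\bX$ by scaling each row to unit length, and let $\widetilde\bY$ arise by first subtracting the row mean and then scaling. Should a row to be scaled vanish, we use an independent, uniformly permuted copy of a fixed unit vector with sum zero.

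\begin{corollary}[Sample correlation]
The conclusions of Theorem~\ref{thm:sphere} hold for the sample correlation matrix $\bY\bY'$ if $\bY$ satisfies \eqref{eq:sphere}. They hold for the centered version $\widetilde\bY\widetilde\bY'$ if $\widetilde\bY$ satisfies the first condition in \eqref{eq:sphere}.
\end{corollary}

\begin{proof}
Both matrices have independent rows, each of which is exchangeable. The rows of $\widetilde\bY$ sum to zero, so $\E[\widetilde Y_{k1}\widetilde Y_{k2}]=-1/(n(n-1))$, and the second condition in \eqref{eq:sphere} is automatic.
\end{proof}

\section{Proofs of Theorems \ref{thm:spearman} and \ref{thm:sphere}}\label{sec:proofs}

After recalling some standard facts, we prove the second moment bound in Section~\ref{sec:key} and use it in Section~\ref{sec:centered} to treat rows that sum to zero. Both theorems follow from that case.

\subsection*{Preliminaries}

We write $\langle\bA,\bB\rangle=\sum_{s,t}A_{st}B_{st}$, and we denote the Frobenius norm by $\|\cdot\|_F$ and the Euclidean or operator norm by $\|\cdot\|$. Fix $z\in\C$ with $v:=\Im z>0$. The constants in $\lesssim$ and $O(\cdot)$ are deterministic and depend only on $z$ and $\sup_p p/n$.

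The Stieltjes transform of a probability measure $\mu$ is $m_\mu(z)=\int(x-z)^{-1}\mu(\mathrm dx)$. For the empirical spectral distribution of a real symmetric $p\times p$ matrix $\bA$, it equals $m_\bA(z)=p^{-1}\tr(\bA-z\bI)^{-1}$. We have $\|(\bA-z\bI)^{-1}\|\le1/v$, and for two such matrices
\begin{equation}\label{eq:perturb}
|m_\bA(z)-m_\bB(z)|\le\min\Big\{\frac{\|\bA-\bB\|_F}{v^2\sqrt p},\ \frac{2\rank(\bA-\bB)}{pv}\Big\}.
\end{equation}
Indeed, the difference of the resolvents is $(\bA-z\bI)^{-1}(\bB-\bA)(\bB-z\bI)^{-1}$. Its Frobenius norm is at most $\|\bA-\bB\|_F/v^2$, its rank is that of $\bA-\bB$, and its operator norm is at most $2/v$.
\medskip

\textbf{Almost sure convergence.}
McDiarmid's inequality \cite{McD} concerns a real function $f$ of $p$ independent random elements that changes by at most $c$ when one argument is changed. It states that $\P(|f-\E f|>\varepsilon)\le2\exp(-2\varepsilon^2/(pc^2))$. The following consequence is well known; compare \cite{GL}.

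\begin{lemma}\label{lem:as}
For each $p$, let $\xi_1,\dots,\xi_p$ be independent, and let $\bA$ be a real symmetric $p\times p$ matrix whose $(i,j)$ entry is a function of $\xi_i$ and $\xi_j$. Let $\mu$ be a probability measure. If $m_\bA(z)\to m_\mu(z)$ in probability whenever $\Im z>0$, then the LSD of $\bA$ is $\mu$.
\end{lemma}

\begin{proof}
Changing one $\xi_i$ perturbs $\bA$ by a matrix of rank at most two. By \eqref{eq:perturb} and McDiarmid's inequality for the real and imaginary parts,
\[
\P\big(|m_\bA(z)-\E m_\bA(z)|>\varepsilon\big)\le4\exp(-pv^2\varepsilon^2/32).
\]
Bounded convergence gives $\E m_\bA(z)\to m_\mu(z)$. By the Borel--Cantelli lemma, almost surely $m_\bA\to m_\mu$ on a countable dense subset of the upper half-plane, and hence on all of it by equicontinuity. Pointwise convergence to the Stieltjes transform of a probability measure is equivalent to weak convergence \cite[Theorem B.9]{BS}.
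\end{proof}

\textbf{One equation for both regimes.}
Let $\mu_0$ be the semicircle law, and for $\gamma>0$ let $\mu_\gamma$ be the law of $(\eta-1)/\sqrt\gamma$. The Stieltjes transforms of the semicircle law and of $F_\gamma$ solve $m^2+zm+1=0$ and $\gamma zm^2+(z+\gamma-1)m+1=0$, respectively \cite[Chapters 2 and 3]{BS}. For $\gamma>0$ we have $m_{\mu_\gamma}(z)=\sqrt\gamma\,m_{F_\gamma}(1+\sqrt\gamma z)$. Thus, for every $\gamma\ge0$, the number $m_{\mu_\gamma}(z)$ is a zero of $f_{\sqrt\gamma}$, where
\[
f_a(m):=1+(z+a)m+(1+az)m^2,\qquad a\ge0 .
\]
By Jensen's inequality, the value at $z$ of every Stieltjes transform lies in the compact disc $\mathcal D:=\{m\in\C:\Im m\ge v|m|^2\}$. Moreover,
\begin{equation}\label{eq:unique}
m_{\mu_\gamma}(z)\ \text{is the only zero of $f_{\sqrt\gamma}$ in $\mathcal D$.}
\end{equation}
Indeed, the reciprocals of two distinct zeros add up to $-z-\sqrt\gamma$, which has imaginary part $-v$. If both zeros were in $\mathcal D$, each reciprocal would have imaginary part at most $-v$, a contradiction.

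\subsection{A second moment bound}\label{sec:key}

\begin{lemma}\label{lem:key}
Let $\bW$ be a real random $n\times n$ matrix whose row sums, column sums and trace are all zero, and let $\sigma^2:=\max_{s,t}\E[W_{st}^2]<\infty$. Suppose that $\E[W_{st}W_{uw}]$ is unchanged when the same permutation is applied to all four indices. Then, for every $\bB\in\C^{n\times n}$,
\[
\E|\langle\bB,\bW\rangle|^2\le20\,\sigma^2\|\bB\|_F^2 .
\]
\end{lemma}

\begin{proof}
Let $e$ and $f$ range over ordered pairs of indices. Since $2|B_e||B_f|\le|B_e|^2+|B_f|^2$,
\[
\E|\langle\bB,\bW\rangle|^2\le\sum_e|B_e|^2\sum_f\big|\E[W_eW_f]\big| .
\]
It suffices to bound the inner sum by $20\sigma^2$. Fix $e=(s,t)$, put $I=\{s,t\}$, and let $J$ be the complement of $I$. The permutations fixing $s$ and $t$ split the pairs $f$ into the orbits $O$ listed below, some of which may be empty. Because the row sums, column sums and trace vanish, each orbit sum can be expressed through entries indexed by $I\times I$:
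\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c}
\text{orbit }O&\sum_{f\in O}W_f&\text{terms in total}\\ \hline
\{(u,w)\},\ \ u,w\in I&W_{uw}&\le4\\
\{u\}\times J,\ \ u\in I&-\sum_{w\in I}W_{uw}&\le4\\
J\times\{w\},\ \ w\in I&-\sum_{u\in I}W_{uw}&\le4\\
\text{the diagonal of }J\times J&-\sum_{u\in I}W_{uu}&\le2\\
\text{the rest of }J\times J&\sum_{u,w\in I}W_{uw}+\sum_{u\in I}W_{uu}&\le6
\end{array}
\]
The function $f\mapsto\E[W_eW_f]$ is constant on each orbit, so the sum over an orbit can be moved inside the absolute value:
\[
\sum_f\big|\E[W_eW_f]\big|=\sum_O\Big|\E\Big[W_e\sum_{f\in O}W_f\Big]\Big| .
\]
By the Cauchy--Schwarz inequality, each of the at most $20$ terms in the table contributes at most $\sigma^2$.
\end{proof}

\subsection{Rows that sum to zero}\label{sec:centered}

\begin{proposition}\label{prop}
Let the $p\times n$ matrix $\bY$ have independent rows $\y_1,\dots,\y_p$ with exchangeable fourth moments, $\y_k\ones=0$ and $d_k:=1-\|\y_k\|^2\ge0$. Suppose that
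\begin{equation}\label{eq:cond}
\frac{n^2}{p^2}\sum_{k=1}^p\E[Y_{k1}^4]\to0
\qquad\text{and}\qquad
\frac{n^{1/2}}{p^{3/2}}\sum_{k=1}^p\E[d_k]\to0 .
\end{equation}
Then the LSD of $\bH:=\sqrt{n/p}\,(\bY\bY'-\bI)$ is $\mu_\gamma$. In particular, if $\gamma>0$, the LSD of $\bY\bY'$ is $F_\gamma$.
\end{proposition}

\begin{proof}
Put $a=\sqrt{p/n}$, $\bG=(\bH-z\bI)^{-1}$ and $m=m_\bH(z)$. Let $\bY_k$ be $\bY$ without row $k$, let $\bH_k=(\bY_k\bY_k'-\bI)/a$ be the corresponding minor of $\bH$, and let $\bG_k=(\bH_k-z\bI)^{-1}$. The Schur complement formula reads
\begin{equation}\label{eq:schur}
-\frac1{G_{kk}}=z+\frac{d_k}{a}+\y_k\bB_k\y_k',\qquad\text{where }\ \bB_k:=a^{-2}\,\bY_k'\bG_k\bY_k .
\end{equation}

\emph{Step 1: trace and norm of $\bB_k$.}
The matrix $\bY_k\bY_k'=\bI+a\bH_k$ commutes with $\bG_k$, and their product
\[
\bN_k:=\bG_k\bY_k\bY_k'=a\bI+(1+az)\bG_k
\]
satisfies $\|\bN_k\|\lesssim1$. Replacing row and column $k$ of $\bH$ by zeros is a perturbation of rank at most two, and the resulting resolvent has trace $\tr\bG_k-1/z$. Hence $p^{-1}\tr\bG_k=m+O(1/p)$ by \eqref{eq:perturb}. Cyclicity of the trace now gives
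\begin{equation}\label{eq:B}
\frac{\tr\bB_k}{n}=\frac{\tr\bN_k}{p}=a+(1+az)m+O(1/p),\qquad
\|\bB_k\|_F^2=\frac{\|\bN_k\|_F^2}{a^4}\lesssim\frac{n^2}p .
\end{equation}

\emph{Step 2: the quadratic form.}
Let $\bP=\bI-\ones\ones'/n$ and
\[
\bW_k:=\y_k'\y_k-\frac{\|\y_k\|^2}{n-1}\,\bP .
\]
This matrix has zero row sums, column sums and trace. Its entries are quadratic forms in $\y_k$, and permuting the coordinates of $\y_k$ permutes its rows and columns simultaneously. As $\y_k$ has exchangeable fourth moments, $\bW_k$ satisfies the hypotheses of Lemma~\ref{lem:key}. Its $(s,t)$ entry is at most $|Y_{ks}Y_{kt}|+n^{-1}\sum_uY_{ku}^2$ in modulus, so $\sigma^2\le4\E[Y_{k1}^4]$. Since $\bB_k$ is independent of $\y_k$, the lemma and \eqref{eq:B} yield
\begin{equation}\label{eq:qf}
\E|\langle\bB_k,\bW_k\rangle|^2\lesssim\frac{n^2}p\,\E[Y_{k1}^4].
\end{equation}
Moreover, $\bY_k\ones=0$ implies $\bB_k\bP=\bB_k$, and therefore
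\begin{equation}\label{eq:split}
\y_k\bB_k\y_k'=(1-d_k)\frac{\tr\bB_k}{n-1}+\langle\bB_k,\bW_k\rangle .
\end{equation}

\emph{Step 3: the equation.}
Combining \eqref{eq:schur}--\eqref{eq:split} and using $a\lesssim1$, we obtain
\[
-\frac1{G_{kk}}=z+a+(1+az)m+\varepsilon_k,\qquad
\E|\varepsilon_k|\lesssim\Big(\frac{n^2}p\E[Y_{k1}^4]\Big)^{1/2}+\frac{\E[d_k]}a+\frac1p .
\]
Multiplying by $G_{kk}$ and averaging over $k$ gives $f_a(m)=-p^{-1}\sum_k\varepsilon_kG_{kk}$. Since $|G_{kk}|\le1/v$, the Cauchy--Schwarz inequality and \eqref{eq:cond} show that
\[
\E|f_a(m)|\lesssim\Big(\frac{n^2}{p^2}\sum_{k=1}^p\E[Y_{k1}^4]\Big)^{1/2}+\frac{n^{1/2}}{p^{3/2}}\sum_{k=1}^p\E[d_k]+\frac1p\to0 .
\]
Now $m\in\mathcal D$, and $f_a\to f_{\sqrt\gamma}$ uniformly on $\mathcal D$. By \eqref{eq:unique} and compactness, $|f_{\sqrt\gamma}|$ is bounded away from zero on $\mathcal D$ outside any neighborhood of $m_{\mu_\gamma}(z)$. Hence $m\to m_{\mu_\gamma}(z)$ in probability, and Lemma~\ref{lem:as} completes the proof.
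\end{proof}

\subsection{Proof of Theorem \ref{thm:sphere}}

We apply Proposition~\ref{prop} to $\bY\bP$. Its rows sum to zero, and they have exchangeable fourth moments because $\bP$ commutes with permutations. By Minkowski's inequality, the entries of row $k$ have fourth moment at most $16\E[Y_{k1}^4]$. Since $Y_{ks}Y_{kt}=\sum_uY_{ks}Y_{kt}Y_{ku}^2$, the moment $\E[Y_{ks}Y_{kt}]$ is the same for all $s\neq t$. Thus
\[
\E\big[1-\|\y_k\bP\|^2\big]=\frac{\E[(\y_k\ones)^2]}n=\frac1n+(n-1)\E[Y_{k1}Y_{k2}],
\]
and \eqref{eq:sphere} implies \eqref{eq:cond} for $\bY\bP$. Finally, $\bY\bY'-(\bY\bP)(\bY\bP)'$ has rank at most one, so by \eqref{eq:perturb} the conclusion carries over to $\bY$.\qed

\subsection{Proof of Theorem \ref{thm:spearman}}\label{sec:spearman}

The rows of $\bZ$ are independent. Each is exchangeable, sums to zero and has norm one or zero. It remains to check \eqref{eq:cond}.

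Let $K_i$ be the number of ordered pairs $(s,t)$ with $X_{is}\ne X_{it}$. If the groups of equal values in row $i$ have sizes $n_1,n_2,\dots$, then $K_i=n^2-\sum_ln_l^2$. The centered sum of squares of $r$ consecutive integers is $(r^3-r)/12$, and averaging the ranks within a group removes exactly the sum of squares within that group. This gives the classical tie correction \cite{Ken}, and with it a lower bound:
\begin{equation}\label{eq:ties}
n^3D_i=(n^3-n)-\sum_l(n_l^3-n_l)=n^3-\sum_ln_l^3\ \ge\ nK_i .
\end{equation}
As $|M_{is}|\le n/2$, it follows that $Z_{is}^2\le3n/K_i$. Therefore both $\sum_sZ_{is}^4$ and $d_i=1-\sum_sZ_{is}^2=\1(K_i=0)$ are at most $\min(1,3n/K_i)$, which we read as $1$ if $K_i=0$.

The variable $K_i$ is a sum of $n(n-1)$ indicators with mean $\theta_i$. Indicators of disjoint pairs are independent, and each pair shares an index with fewer than $4n$ pairs. Hence $\Var K_i\le4n\,\E K_i$, and Chebyshev's inequality gives
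\[
\E\min\Big(1,\frac{3n}{K_i}\Big)\le\P\Big(K_i<\frac{\E K_i}2\Big)+\frac{6n}{\E K_i}\le\frac{22n}{\E K_i}=\frac{22}{(n-1)\theta_i} .
\]
We conclude that
\begin{equation}\label{eq:moments}
n^2\,\E[Z_{i1}^4]\lesssim\frac1{\theta_i}\qquad\text{and}\qquad n\,\E[d_i]\lesssim\frac1{\theta_i} .
\end{equation}
Since $p\lesssim n$, both expressions in \eqref{eq:cond} are $O(p^{-2}\sum_i\theta_i^{-1})$. They tend to zero by Assumption~\ref{ass}. By Proposition~\ref{prop}, the LSD of $\sqrt{n/p}\,(\SR-\bI)$ is $\mu_\gamma$, which proves both parts of the theorem.\qed

\section{Proof of Theorem \ref{thm:kendall}}\label{sec:kendall}

We first express $\bT$ through $\SR$ and then bound the remainder with Lemma~\ref{lem:key}.

\subsection{An exact identity}

For each row $i$, define the antisymmetric $n\times n$ matrices
\[
\bS_i:=\big(\sign(X_{is}-X_{it})\big)_{s,t},\qquad
\bL_i:=\frac2n\big(M_{is}-M_{it}\big)_{s,t},\qquad
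\bC_i:=\bS_i-\bL_i .
\]
If $b$ observations of the row lie strictly below $X_{is}$ and $c$ lie strictly above it, then $Q_{is}$ is the average of $b+1,\dots,n-c$. So row $s$ of $\bS_i$ has sum $b-c=2M_{is}$. Row $s$ of $\bL_i$ has the same sum, because $\sum_tM_{it}=0$. Thus the row sums of $\bC_i$ vanish, and by antisymmetry so do its column sums and its diagonal. In particular, $\langle\bC_i,\bL_j\rangle=0$ for all $i$ and $j$. It follows that
\begin{equation}\label{eq:pyth}
n(n-1)\tau_{ij}=\langle\bS_i,\bS_j\rangle=\langle\bL_i,\bL_j\rangle+\langle\bC_i,\bC_j\rangle,
\end{equation}
where
\[
\langle\bL_i,\bL_j\rangle=\frac8n\sum_{s=1}^nM_{is}M_{js}=\frac23\,n^2\sqrt{D_iD_j}\;\SR_{ij} .
\]
In this section we put $\bW_i:=\bC_i/(n\sqrt{D_i})$, with $\bW_i=0$ for a constant row. Dividing \eqref{eq:pyth} by $n^2\sqrt{D_iD_j}$, we arrive at
\begin{equation}\label{eq:identity}
\frac{n-1}n\,T_{ij}=\frac23\,\SR_{ij}+\langle\bW_i,\bW_j\rangle,\qquad i\ne j .
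\end{equation}
If row $i$ or row $j$ is constant, all three terms are zero and the identity still holds.

\subsection{Analysis of the remainder}

By \eqref{eq:pyth} with $j=i$ and by \eqref{eq:ties},
\[
\|\bC_i\|_F^2\le\|\bS_i\|_F^2=K_i\le n^2D_i,\qquad\text{so that}\qquad\|\bW_i\|_F\le1 .
\]
Permuting the observations in row $i$ permutes the rows and columns of $\bW_i$ simultaneously and preserves its law. Its diagonal is zero and its $n(n-1)$ other entries are identically distributed, so Lemma~\ref{lem:key} applies to $\bW_i$ with $\sigma^2\le1/(n(n-1))$. For $j\ne i$, we condition on row $j$ and take $\bB=\bW_j$ to get
\[
\E\big[\langle\bW_i,\bW_j\rangle^2\big]\le\frac{20}{n(n-1)} .
\]
On the diagonal we have $T_{ii}=0$ and $\SR_{ii}-1=-d_i$, where $d_i\in\{0,1\}$. Hence \eqref{eq:identity}, \eqref{eq:moments} and Assumption~\ref{ass} give
\begin{equation}\label{eq:close}
\frac n{p^2}\,\E\Big\|\frac{n-1}n\,\bT-\frac23(\SR-\bI)\Big\|_F^2\le\frac{20}{n-1}+\frac n{p^2}\sum_{i=1}^p\E[d_i]\to0 .
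\end{equation}

Set $\bA:=\frac{3(n-1)}{2n}\sqrt{n/p}\;\bT$. By \eqref{eq:close} and \eqref{eq:perturb}, the Stieltjes transforms of $\bA$ and of $\sqrt{n/p}\,(\SR-\bI)$ at $z$ differ by a quantity that tends to zero in probability. Section~\ref{sec:spearman} therefore gives $m_\bA(z)\to m_{\mu_\gamma}(z)$ in probability. The entry $A_{ij}$ depends only on rows $i$ and $j$ of $\bX$, so the LSD of $\bA$ is $\mu_\gamma$ by Lemma~\ref{lem:as}.

For $\gamma=0$, multiplying $\bA$ by $\frac{2n}{3(n-1)}\to\frac23$ gives part (1). For $\gamma>0$, multiplying it by $\frac{2n}{3(n-1)}\sqrt{p/n}\to\frac23\sqrt\gamma$ gives part (2).\qed

\end{document}
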